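\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skal}{\langle}{\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\HS}{\mathrm{HS}}

\title[Polynomials in mixing $\alpha$-sub-exponential variables]{Concentration inequalities for polynomials in strongly mixing $\alpha$-sub-exponential random variables}
\author{Claude}
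\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove multi-level concentration inequalities for polynomials of any degree in dependent random variables with $\alpha$-sub-exponential tails. Suppose that a random field on $\mathbb{Z}^\nu$ is strongly mixing at rate $\exp(-bh^\beta)$ and that $1/\gamma = 1/\alpha+\nu/\beta>1$. Then the inequality of G\"otze, Sambale and Sinulis for independent variables remains valid with $\gamma$ in place of $\alpha$, and $\gamma$ is optimal in every degree. At $\gamma=1$ a logarithmic factor appears, whose exact order we determine for bounded, geometrically mixing sequences. We also show that, for $\alpha\le1$, independence can be replaced by summability of the joint cumulants with no loss in the exponent.

Consequences include Hanson--Wright and weighted Bernstein inequalities under strong mixing, and deviation bounds for spectral density estimators.
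\end{abstract}
\maketitle

\section{Introduction}

Consider a finite family $X=(X_i)_{i\in\Lambda}$ of real random variables and a polynomial $f$ on $\mathbb{R}^\Lambda$. The concentration problem asks for bounds on
\[
\IP\big(|f(X)-\E f(X)|\ge t\big)
\]
which are explicit in the coefficients of $f$ and do not deteriorate with the number of variables. For quadratic forms in independent sub-Gaussian variables, the Hanson--Wright inequality \cite{RV13} is such a bound. G\"otze, Sambale and Sinulis \cite{GSS} treated polynomials of any degree in independent variables with bounded Orlicz norms
\[
\norm{X_i}_{\Psi_\alpha}=\inf\{t>0:\E\exp(|X_i/t|^\alpha)\le2\}.
\]
In their inequality, each regime of the tail is governed by a norm of one of the tensors $\E f^{(d)}(X)$ of expected partial derivatives.

The purpose of this paper is to remove independence from that result. Let $\Lambda\subset\mathbb{Z}^\nu$ be finite, $\alpha\in(0,\infty]$ and $\beta\in(0,\infty)$, with $\norm{\cdot}_{\Psi_\infty}=\norm{\cdot}_\infty$. Sets $U,V\subset\Lambda$ are \emph{$h$-separated} if, for some coordinate $a$, we have $v_a-u_a\ge h$ for all $u\in U$ and $v\in V$. The model assumption is Rosenblatt's strong mixing condition: for $h>0$ and $h$-separated $U,V$,
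\begin{equation}\label{eq:mix}
|\IP(E\cap F)-\IP(E)\IP(F)|\le K^{|U|+|V|}e^{-bh^\beta}
\end{equation}
for all $E\in\sigma(X_i:i\in U)$ and $F\in\sigma(X_i:i\in V)$. Here $K\ge1$ and $b>0$ are constants. For $\nu=1$ this only compares the past with the future. Stationarity is never assumed.

Under \eqref{eq:mix}, an event of probability $e^{-p}$ may lift a whole cube of side $p^{1/\beta}$ to the height $p^{1/\alpha}$. Such a cube acts like a single variable of size $p^\sigma$, where
\[
\sigma\coloneqq\frac1\alpha+\frac\nu\beta,\qquad\gamma\coloneqq\frac1\sigma .
\]
We show that for $\sigma>1$ nothing worse can happen. Unless stated otherwise, $C$ denotes a constant depending only on $\alpha,\beta,\nu,b,K$ and the degree. As an illustration, here is a simplified form of the result for quadratic forms.

\begin{proposition}\label{prop:HW}
Let $X$ be centered, satisfy \eqref{eq:mix} and $\norm{X_i}_{\Psi_\alpha}\le M$, and let $\sigma>1$. For every symmetric matrix $A$ and $t>0$,
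\[
\IP\big(|\skal{X,AX}-\E\skal{X,AX}|\ge t\big)\le2\exp\Big(-\frac1C\min\Big(\frac{t^2}{M^4\norm{A}_\HS^2},\Big(\frac{t}{M^2\norm{A}_{\mathrm{op}}}\Big)^{\gamma/2}\Big)\Big).
\]
\end{proposition}

\subsection{Main results}

We need much less than \eqref{eq:mix}. It suffices that, for all $1\le u<k$ and all sites (repetitions allowed),
\begin{equation}\label{eq:H}
\begin{gathered}
\E|X_i|^u\le M^u(u!)^{1/\alpha},\\
\big|\Cov(X_{i_1}\cdots X_{i_u},\,X_{i_{u+1}}\cdots X_{i_k})\big|\le M^k(k!)^{1/\alpha}e^{-bh^\beta},
\end{gathered}
\end{equation}
the second bound being required whenever $\{i_1,\dots,i_u\}$ and $\{i_{u+1},\dots,i_k\}$ are $h$-separated. By Lemma \ref{lem:A1}, condition \eqref{eq:mix} together with $\norm{X_i}_{\Psi_\alpha}\le M$ implies \eqref{eq:H}, with $CM$ and $b/2$ in place of $M$ and $b$.

The tensor norms are those of \cite{La06,GSS}. Let $A=(a_\bi)_{\bi\in\Lambda^d}$ be a $d$-tensor, and let $\mathcal{P}(I)$ be the set of partitions of $I\subset[d]=\{1,\dots,d\}$. For $\cJ\in\mathcal{P}([d])$ put
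\[
\norm{A}_\cJ=\sup\Big\{\sum_\bi a_\bi\prod_{J\in\cJ}x^J_{\bi_J}:\norm{x^J}_\HS\le1\Big\},\qquad G_p(A)=\sum_{\cJ\in\mathcal{P}([d])}p^{|\cJ|/2}\norm{A}_\cJ .
\]
For a $0$-tensor, both quantities are its absolute value. Let $A_{\bi_{I^c}}$ be the tensor obtained by fixing the indices $\bi_I$, and set
\[
N_{p,\Theta}(A)=\sum_{I\subset[d]}\Theta^{|I|}\max_{\bi_I}G_p(A_{\bi_{I^c}}).
\]

\begin{theorem}\label{thm:main}
Let $X$ satisfy \eqref{eq:H}, and let $f$ be a polynomial of total degree $D$. For every $p\ge2$,
\begin{equation}\label{eq:main}
\norm{f(X)-\E f(X)}_p\le C\sum_{d=1}^DM^d\,N_{p,\Theta_p}\big(\E f^{(d)}(X)\big),
\end{equation}
where
\[
\Theta_p=\begin{cases}p^\sigma&\text{if }\sigma>1,\\ p\log^\nu(ep)&\text{if }\sigma=1,\\ p&\text{if }\sigma<1.\end{cases}
\]
In particular, if $\sigma>1$, then for all $t>0$
\begin{multline}\label{eq:tail}
\IP\big(|f(X)-\E f(X)|\ge t\big)\\
\le2\exp\Big(-\frac1C\min_{1\le d\le D}\min_{I\subset[d]}\min_{\cJ\in\mathcal{P}(I^c)}\Big(\frac{t}{M^d\max_{\bi_I}\norm{(\E f^{(d)}(X))_{\bi_{I^c}}}_\cJ}\Big)^{\frac{2\gamma}{2|I|+\gamma|\cJ|}}\Big).
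\end{multline}
\end{theorem}

Inequality \eqref{eq:tail} is that of \cite[Theorem 6.2]{GSS}, with $\gamma$ in place of $\alpha$. Dependence changes only the terms with $I\ne\emptyset$. The Gaussian terms keep their order.

The second result needs no lattice. Let $\kappa_k$ be the $k$-tensor of joint cumulants of $X$, and put
\[
\norm{\kappa_k}_*=\max_{i_1}\sum_{i_2,\dots,i_k}|\kappa(X_{i_1},\dots,X_{i_k})|.
\]

\begin{theorem}\label{thm:cum}
Let $\gamma\in(0,1]$ be arbitrary. Let $X$ be a random vector with finite moments and $\norm{\kappa_k}_*\le M^k(k!)^{1/\gamma}$ for all $k\ge2$. Then \eqref{eq:main} holds with $\Theta_p=p^{1/\gamma}$, and \eqref{eq:tail} holds. The constants depend only on $D$ and $\gamma$.
\end{theorem}

Independent variables with $\norm{X_i}_{\Psi_\gamma}\le M$ satisfy this hypothesis with $C_\gamma M$ in place of $M$ (Lemma \ref{lem:A2}). So Theorem \ref{thm:cum} contains \cite[Theorem 6.2]{GSS} in its whole range.

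Finally, the function $\Theta_p$ is the right one.

\begin{proposition}\label{prop:opt}
Suppose that $\sigma>1$, or that $(\nu,\alpha,\beta)=(1,\infty,1)$. For every $D\ge1$, inequality \eqref{eq:main} becomes false if $\Theta_p$ is replaced by a function which is $o(\Theta_p)$. This is so already for centered fields satisfying \eqref{eq:mix}, with suitable fixed $K$ and $b$, and $\norm{X_i}_{\Psi_\alpha}\le1$.
\end{proposition}

\begin{remark}
The range $\sigma>1$ includes all stretched exponential mixing rates ($\beta<1$), exponential mixing in dimension $\nu\ge2$, and geometrically mixing sequences with $\alpha<\infty$. The remaining critical cases and the range $\sigma<1$ require faster than exponential mixing. There we do not claim optimality, and our method gives no tail exponent larger than $1$.
\end{remark}

\subsection{Related work}

For independent variables, the moments of Gaussian chaoses were determined by Lata{\l}a \cite{La06}. Kolesko and Lata{\l}a \cite{KL15} did the same for log-convex tails, and Adamczak and Wolff \cite{AW15} obtained upper bounds for general sub-Gaussian polynomials. Since \cite{GSS}, Meller \cite{Me26} has proved two-sided estimates of every order under regular moment growth, and Zhao \cite{Zh26} has extended them to Banach spaces. Dai and Wang \cite{DW26} treat sparse inputs. All these results assume independent coordinates.

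For dependent variables, multi-level bounds are known under Sobolev-type inequalities \cite{AW15}, under convex concentration in degree two \cite{Ad15}, and for Ising models under Dobrushin's condition \cite{AKPS}. These hypotheses force at least exponential concentration of linear forms, so they do not follow from \eqref{eq:mix}. We know of no earlier multi-level inequality for polynomials with arbitrary coefficients under strong mixing alone.

The closest results under mixing concern partial sums of sequences and are due to Merlev\`ede, Peligrad and Rio. They found the exponent $\gamma$ for $\nu=1$ and $\sigma>1$ in \cite{MPR11}, and treated bounded geometrically mixing sequences in \cite{MPR09}. The bound in \cite{MPR11} has a variance parameter in its Gaussian term, whereas ours has $M^2$.

Summability of cumulants is Brillinger's condition \cite{Br75}. Its quantitative use for sums and for particular quadratic statistics is developed in \cite{SS91}. Covariance conditions of the type \eqref{eq:H} were used for sums by Doukhan and Neumann \cite{DN07}. The classical cumulant estimates for mixing sequences are of order $(k!)^{1+\sigma}$, so they would not give Theorem \ref{thm:main} when inserted into Theorem \ref{thm:cum}.

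Several ideas in the proofs are borrowed. Passing to Cantor-like sets of sites comes from \cite{MPR09,MPR11}. Appell polynomials and their diagram expansions are classical \cite{GS86}. Linearizing derivatives with Gaussian vectors follows \cite{AW15}, and replacing $\ell^p$-sums by maxima follows \cite{KL15}. The new steps are a moment recursion which sums the diagrams, sharp cumulant bounds on Cantor-like sets, and an exact averaging formula which transfers estimates from these sets to all of $\Lambda$.

\subsection{Outline}
Section \ref{sec:app} contains applications. Theorem \ref{thm:cum} is proved in Section \ref{sec:cum}, in a form which involves only one value of $p$. Section \ref{sec:mix} deduces Theorem \ref{thm:main} and Proposition \ref{prop:HW}. The examples for Proposition \ref{prop:opt} are built in Section \ref{sec:opt}. Appendix \ref{sec:appx} verifies the hypotheses in standard situations.

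\section{Applications}\label{sec:app}

\subsection{Weighted Bernstein inequalities}
For a vector $a$ we have $N_{p,\Theta}(a)=\sqrt p\,\norm{a}_2+\Theta\norm{a}_\infty$. Theorem \ref{thm:main} and Markov's inequality give the following.

\begin{corollary}
Let $X$ be centered and satisfy \eqref{eq:H}. For $t>0$ and $u=t/(M\norm{a}_\infty)$,
\[
\IP\big(|\skal{a,X}|\ge t\big)\le2\exp\Big(-\frac1C\min\Big(\frac{t^2}{M^2\norm{a}_2^2},\ \eta(u)\Big)\Big).
\]
Here $\eta(u)$ equals $u^\gamma$, $u/\log^\nu(e+u)$ or $u$, according as $\sigma>1$, $\sigma=1$ or $\sigma<1$.
\end{corollary}

For the sum of $n$ bounded, geometrically mixing variables, the exponent in \cite[Theorem 1]{MPR09} is of order $t^2/(nM^2+tM\log n\log\log n)$. The corollary removes the factor $\log\log n$. The example in Section \ref{sec:opt} shows that $\log n$ cannot be removed.

\subsection{Spectral density estimators}
For a symmetric matrix $A$,
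\begin{equation}\label{eq:N2}
N_{p,\Theta}(A)=\sqrt p\,\norm{A}_\HS+p\norm{A}_{\mathrm{op}}+2\Theta\sqrt p\,\max_i\norm{(a_{ij})_j}_2+\Theta^2\max_{i,j}|a_{ij}|.
\end{equation}
Let $X_1,\dots,X_n$ be centered and satisfy \eqref{eq:H} with $\nu=1$. For a bandwidth $m\ge1$ and an even function $w$ with $|w|\le1_{[-1,1]}$, consider the lag window estimator
\[
\hat\varphi(\theta)=\frac1{2\pi n}\sum_{i,j}w\Big(\frac{i-j}m\Big)\cos((i-j)\theta)X_iX_j .
\]
Each row of its matrix has at most $3m$ non-zero entries, each of modulus at most $1/n$. Hence, for fixed $\theta$ and $p\ge2$, with probability at least $1-e^{-p}$,
\[
|\hat\varphi(\theta)-\E\hat\varphi(\theta)|\le CM^2\Big(\sqrt{\frac{pm}n}+\frac{pm+\Theta_p\sqrt{pm}+\Theta_p^2}{n}\Big).
\]

\subsection{Special cases}
Geometrically mixing sequences with sub-Gaussian marginals have $\gamma=2/3$. Bounded, exponentially mixing fields in dimension $\nu\ge2$ have $\gamma=1/\nu$. Theorem \ref{thm:main} also covers approximately local functions of independent innovations, which need not be mixing; see Lemma \ref{lem:A1}.

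For an example of Theorem \ref{thm:cum}, let $X=T\xi$, where the $\xi_l$ are independent with $\norm{\xi_l}_{\Psi_\alpha}\le M$ and $\alpha\le1$. Assume that the rows and columns of $T$ have $\ell^1$-norm at most one. Multilinearity of cumulants gives $\norm{\kappa_k}_*\le\max_l|\kappa_k(\xi_l)|$. So \eqref{eq:tail} holds with $\gamma=\alpha$.

\section{The case of summable cumulants: Proof of Theorem \ref{thm:cum}}\label{sec:cum}

All generating functions below are formal power series. Put $\cL(z)=\E e^{\skal{z,X}}$, and define the symmetric \emph{Appell tensors} $\sP_d(x)$ by
\[
e_z(x)\coloneqq\frac{e^{\skal{z,x}}}{\cL(z)}=\sum_{d\ge0}\skal{\sP_d(x),z^{\otimes d}}.
\]
Every polynomial $F$ satisfies
\begin{equation}\label{eq:appell}
F(x)=\sum_{d\ge0}\skal{\E F^{(d)}(X),\sP_d(x)}.
\end{equation}
Indeed, this is clear for $F=e^{\skal{z,\cdot}}$, and comparing coefficients in $z$ gives it for monomials. The term $d=0$ is $\E F(X)$. It therefore suffices to bound $\skal{A,\sP_d(X)}$ for symmetric $A$.

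Let $Z^1,Z^2,\dots$ be independent standard Gaussian vectors in $\mathbb{R}^\Lambda$, independent of $X$. We write $A(u^1,\dots,u^j)$ for the contraction of the first $j$ slots of $A$ with vectors $u^1,\dots,u^j$.

\begin{theorem}[{\cite[Theorem 1]{La06}}]\label{thm:lat}
For every $d$-tensor $A$ and $p\ge2$,
\[
C_d^{-1}G_p(A)\le\norm{A(Z^1,\dots,Z^d)}_p\le C_dG_p(A).
\]
\end{theorem}

In the next two statements we fix an even integer $p\ge2$, a number $B\ge2$ and $\Theta\in[p,B^p]$. We write $G=G_p$ and $N=N_{p,\Theta}$. Constants depend only on $d$ and $B$.

\begin{lemma}\label{lem:N}
For every $d$-tensor $A$, $I\subset[d]$ and $1\le j\le d$,
\begin{align}
\Theta^{|I|}\Big(\sum_{\bi_I}N(A_{\bi_{I^c}})^p\Big)^{1/p}&\le CN(A),\label{eq:lp}\\
\norm[\big]{N(A(Z^1,\dots,Z^j))}_p&\le CN(A).\label{eq:gauss}
\end{align}
\end{lemma}

\begin{proof}
The numbers $y_{\bi_I}=\Theta^{|I|}N(A_{\bi_{I^c}})$ satisfy $y_{\bi_I}\le N(A)$ and $y_{\bi_I}\le C\Theta^d\norm{A_{\bi_{I^c}}}_\HS$. Since $\norm{A}_\HS\le N(A)$, we get
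\[
\sum y_{\bi_I}^p\le N(A)^{p-2}\sum y_{\bi_I}^2\le C\Theta^{2d}N(A)^p .
\]
Now \eqref{eq:lp} follows from $\Theta^{1/p}\le B$.

By iteration, it is enough to prove \eqref{eq:gauss} for $j=1$. Let $I\subset\{2,\dots,d\}$. Applying Theorem \ref{thm:lat} conditionally on $Z^1$, and then unconditionally, gives
\[
\norm{G(A_{\bi_{I^c}}(Z^1))}_p\le CG(A_{\bi_{I^c}})\le CN(A_{\bi_{I^c}}).
\]
Bound each maximum in the definition of $N(A(Z^1))$ by the $\ell^p$-sum, and use \eqref{eq:lp}.
\end{proof}

\begin{proposition}\label{prop:level}
Let $d\ge1$ and $k_0=d+d^2$. Suppose that $X$ has finite moments and
\begin{equation}\label{eq:level}
\norm{\kappa_k}_*\le B^k\,k!\,(\Theta/p)^{(k-k_0)_+}\qquad\text{for }2\le k\le dp.
\end{equation}
Then $\norm{\skal{A,\sP_d(X)}}_p\le CN(A)$ for every symmetric $d$-tensor $A$.
\end{proposition}

\begin{proof}
We use induction on $d$. The conclusion is trivial in order $0$, and \eqref{eq:level} implies the same hypothesis in all lower orders. Put $f=\skal{A,\sP_d}$.

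\textbf{Step 1: the derivatives.} Let $H_j=f^{(j)}(x)$. Differentiating $e_z(x)$ shows that
\[
H_j(u^1,\dots,u^j)=\skal{A(u^1,\dots,u^j),\sP_{d-j}(x)}.
\]
Define
\[
R=R(x)=\sum_{j=1}^d\big(G(H_j)+\Theta^j\norm{H_j}_\infty\big),
\]
where $\norm{\cdot}_\infty$ is the largest modulus of an entry. By Theorem \ref{thm:lat}, the induction hypothesis applied conditionally on the Gaussian vectors, and \eqref{eq:gauss},
\[
\norm{G(f^{(j)}(X))}_p\le C\norm{f^{(j)}(X)(Z^1,\dots,Z^j)}_p\le C\norm{N(A(Z^1,\dots,Z^j))}_p\le CN(A).
\]
Next, bound $\norm{H_j}_\infty$ by the $\ell^p$-norm of the entries, apply the induction hypothesis to each entry, and use \eqref{eq:lp}. Altogether,
\begin{equation}\label{eq:R}
\norm{R(X)}_p\le CN(A).
\end{equation}
We record three consequences of the definition of $R$:
\begin{equation}\label{eq:three}
\norm{H_j}_\HS\le\frac R{\sqrt p},\qquad\max_i\norm{H_j(i,\cdot)}_\HS\le\frac Rp\quad(j\ge2),\qquad\norm{H_j}_\infty\le\frac R{\Theta^j}.
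\end{equation}
The second one uses the partition $\{\{1\},\{2,\dots,j\}\}$.

\textbf{Step 2: integration by parts.} Put $\Phi(w)=\E[f(X)e_w(X)]$. By \eqref{eq:appell}, every polynomial $F$ satisfies
\[
\E[f(X)F(X)]=\E[(\Phi(\partial)F)(X)].
\]
Moreover,
\[
\E[e_z(X)e_w(X)]=\frac{\cL(z+w)}{\cL(z)\cL(w)}=\exp\Big(\sum_{j\ge1}\frac{\skal{T_j(w),z^{\otimes j}}}{j!}\Big),
\]
where $T_j(w)=\sum_{r\ge1}\kappa_{j+r}(w,\dots,w)/r!$ and $w$ is inserted in $r$ slots. Extracting the terms of degree $d$ in $z$, we find
\begin{equation}\label{eq:Phi}
\Phi(w)=\frac1{d!}\sum_{\cJ\in\mathcal{P}([d])}\Big\langle A,\bigotimes_{J\in\cJ}T_{|J|}(w)\Big\rangle .
\end{equation}
Take $F=f^{p-1}$, and write
\[
g_x(y)=f(x+y)-f(x)=\sum_{j=1}^d\frac{\skal{H_j,y^{\otimes j}}}{j!}.
\]
Since $\Phi(0)=0$, the binomial formula gives
\begin{equation}\label{eq:ibp}
\E f(X)^p=\sum_{m=1}^{p-1}\binom{p-1}m\E\Big[f(X)^{p-1-m}\,(\Phi(\partial)g_X^m)(0)\Big].
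\end{equation}

Fix $x$ and $m$. A \emph{diagram} consists of the following data:
\begin{itemize}
\item a partition $\cJ$ of $[d]$;
\item vertices $v=1,\dots,m$, where $v$ carries a tensor $H_{j_v}$ with $1\le j_v\le d$, whose slots we call \emph{legs};
\item an assignment of every leg to a block of $\cJ$, such that each block $J$ receives $r_J\ge1$ legs.
\end{itemize}
Put $k_J=|J|+r_J$, so that $2\le k_J\le dp$. The value $V$ of the diagram is the full contraction of $A\otimes H_{j_1}\otimes\dots\otimes H_{j_m}$ with $\bigotimes_J\kappa_{k_J}$. Here $\kappa_{k_J}$ is paired with the slots $J$ of $A$ and with the legs assigned to $J$.

In \eqref{eq:Phi}, the factor $1/r!$ in $T_j$ cancels the orderings of the $r$ differentiated legs. Hence
\[
(\Phi(\partial)g_x^m)(0)=\frac1{d!}\sum_{\text{diagrams}}\frac V{j_1!\cdots j_m!}.
\]
There are at most $C^m$ diagrams. We will show that each satisfies
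\begin{equation}\label{eq:V}
|V|\le N(A)\,(CR)^m\,\frac{m!}{p^m}.
\end{equation}

\textbf{Step 3: a single diagram.} Join two blocks if some vertex has legs in both, and let $\ell$ be the number of connected components. Merging the blocks of each component yields a partition $\mathcal{I}=\{I_1,\dots,I_\ell\}$ of $[d]$. We have $V=\skal{A,x^1\otimes\dots\otimes x^\ell}$, where the tensor $x^l$, indexed by $I_l$, is the contraction of the cumulants and vertices of the $l$-th component. Thus
\begin{equation}\label{eq:V1}
|V|\le N(A)\,p^{-\ell/2}\prod_{l=1}^\ell\norm{x^l}_\HS .
\end{equation}

In each component we select \emph{special} vertices one after the other. The first is arbitrary. A block is \emph{reached} once it has a leg of a selected vertex. As long as some block of the component is not reached, we select a vertex with one leg in a reached block and another in a block not yet reached. Connectedness makes this possible. Let $s$ be the total number of special vertices, and $q$ the total number of legs of the other vertices. Then $s\le d$ and $m-s\le q\le dm$.

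To bound $\norm{x^l}_\HS$, test $x^l$ against a tensor $Y$ with $\norm{Y}_\HS=1$. The result is a sum over tuples $\omega_J\in\Lambda^{k_J}$, one for each block $J$ of the component. Bound every non-special vertex by its largest entry. What remains is at most $(\Sigma_1\Sigma_2)^{1/2}$ by the Cauchy--Schwarz inequality, where
\[
\Sigma_1=\sum_\omega Y^2\prod_J|\kappa_{k_J}(\omega_J)|,\qquad\Sigma_2=\sum_\omega\ \prod_{v\text{ special}}H_{j_v}^2\ \prod_J|\kappa_{k_J}(\omega_J)|.
\]
Here $Y$ and $H_{j_v}$ are evaluated at the indices which $\omega$ puts in their slots.

Fixing the indices of $Y$ fixes at least one index in every $\omega_J$. Therefore $\Sigma_1\le\prod_J\norm{\kappa_{k_J}}_*$.

In $\Sigma_2$, sum first over the $\omega_J$ belonging to the blocks first reached by the last special vertex $v$. These indices occur in no other special vertex. For fixed indices of the legs of $v$, each such block contributes at most $\norm{\kappa_{k_J}}_*$. If $v$ is not the first special vertex, then one of its legs lies in an earlier block and stays fixed. So the sum of $H_{j_v}^2$ over its new legs is at most $(R/p)^2$, by \eqref{eq:three} and symmetry. Remove the special vertices in reverse order in this way. The first one contributes at most $R^2/p$.

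Inserting these bounds in \eqref{eq:V1}, we obtain
\[
|V|\le N(A)\,R^m\,p^{-\ell/2}\,p^{-\ell/2}\,p^{-(s-\ell)}\,\Theta^{-q}\prod_{J\in\cJ}\norm{\kappa_{k_J}}_* .
\]
We have $\sum_Jk_J\le d+sd+q\le k_0+q$, and hence $\sum_J(k_J-k_0)_+\le q$. By \eqref{eq:level},
\[
\prod_J\norm{\kappa_{k_J}}_*\le B^{k_0+q}(k_0+q)!\,(\Theta/p)^q\le C^mq!\,(\Theta/p)^q .
\]
Finally, $m-s\le q\le dp$ implies $q!/p^q\le d^q(m-s)!/p^{m-s}$. This proves \eqref{eq:V}.

\textbf{Step 4: conclusion.} Since $\binom{p-1}m\le p^m/m!$, formulas \eqref{eq:ibp} and \eqref{eq:V} and H\"older's inequality give
\[
\norm{f(X)}_p^p\le N(A)\sum_{m=1}^{p-1}\norm{f(X)}_p^{p-1-m}\big(C\norm{R(X)}_p\big)^m .
\]
If $\norm{f(X)}_p>2C\norm{R(X)}_p$, the right-hand side is at most $N(A)\norm{f(X)}_p^{p-1}$. Hence
\[
\norm{f(X)}_p\le\max\big(N(A),2C\norm{R(X)}_p\big),
\]
and \eqref{eq:R} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
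By scaling we may take $M=1$. Rounding $p$ up to an even integer changes the right-hand side of \eqref{eq:main} by a bounded factor. For $k\le dp$ we have $k!\le k_0!\,(dp)^{(k-k_0)_+}$. So \eqref{eq:level} holds with $\Theta=p^{1/\gamma}$ and some $B=B(d,\gamma)$. Now \eqref{eq:main} follows from \eqref{eq:appell} and Proposition \ref{prop:level}.

To get \eqref{eq:tail}, let $p$ be a small constant times the minimum appearing there. If $p\ge2$, then \eqref{eq:main} gives $\norm{f(X)-\E f(X)}_p\le t/e$, and Markov's inequality applies. If $p<2$, the bound is trivial for large $C$.
\end{proof}

\section{The mixing case: Proof of Theorem \ref{thm:main}}\label{sec:mix}

Assume \eqref{eq:H} with $M=1$. H\"older's inequality gives $|\E X_{i_1}\cdots X_{i_k}|\le(k!)^{1/\alpha}$. Diameters refer to the maximum norm on $\mathbb{Z}^\nu$. We will verify \eqref{eq:level} on subsets of $\Lambda$ which have gaps at all scales, and then average over such subsets. Cumulants of low order are handled by a crude bound of classical type.

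\begin{lemma}\label{lem:crude}
For all $k\ge2$ we have $\norm{\kappa_k}_*\le k^{Ck}$.
\end{lemma}

\begin{proof}
A tuple $(i_1,\dots,i_k)$ of diameter $n\ge1$ splits into two non-empty $(n/k)$-separated groups. Its cumulant equals
\[
\sum_{\cJ\in\mathcal{P}([k])}(-1)^{|\cJ|-1}(|\cJ|-1)!\prod_{J\in\cJ}\E\prod_{j\in J}X_{i_j}.
\]
This expression vanishes if every moment is replaced by the product of the moments of its two parts, for it then becomes a mixed cumulant of two independent families. Making these replacements one at a time and using \eqref{eq:H} bounds the cumulant by $k^{Ck}\exp(-b(n/k)^\beta)$. This bound also holds for $n=0$. For fixed $i_1$, there are at most $(2n+1)^{\nu k}$ tuples of diameter $n$. It remains to sum over $n$.
\end{proof}

Fix $d\ge1$ and an even integer $p\ge2$. With a small constant $c\in(0,1)$ to be chosen, put
\[
r=dp,\qquad\lambda=\Theta_p/p\ge1,\qquad\rho=c/\lambda,\qquad S(x)=\sum_{k=0}^rx^k(k!)^{1/\alpha-1}.
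\]
Let $C_1=5\cdot2^{1/\alpha}$ and $V_n=(n+1)^\nu$. Define an increasing function $h$ by
\begin{equation}\label{eq:h}
b\,h(n)^\beta=2\log S(C_1\rho V_n)+\log(2V_n^3).
\end{equation}
This is the gap needed at scale $n$. The next lemma shows that the relative gaps are summable, and it is here that the form of $\Theta_p$ arises.

\begin{lemma}\label{lem:gaps}
There are $n_1=2^{s_1}\ge2$ and $c>0$, depending only on $d,\alpha,\beta,\nu,b$, such that
\begin{equation}\label{eq:gaps}
\sum_{s>s_1}\frac{h(2^s)}{2^s}\le\frac1{8\nu4^d}\qquad\text{and}\qquad\rho\,n_1^\nu\,r^{(1/\alpha-1)_+}\le\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Call $\tau>0$ \emph{admissible} if $\tau(1-1/\alpha)\le1$. We claim that for such $\tau$,
\begin{equation}\label{eq:S}
\log S(x)\le1+C_\tau\,r\,y^\tau,\qquad\text{where }y=x\,r^{1/\alpha-1}.
\end{equation}
Put $\theta=\min(1,1/\tau)$, so that $\theta\ge1-1/\alpha$. Since $k!\le r^k$, the $k$-th term of $S(x)$ is at most $y^k(r^k/k!)^\theta$. For $y\le1$, this is at most $2^{-k}\exp((2y)^{1/\theta}r)$, and $y^{1/\theta}\le y^\tau$. For $y>1$, we have $S(x)\le(r+1)y^re^r\le(2ey)^r$. In both cases \eqref{eq:S} follows.

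Define
\[
n_*=(r^{1-1/\alpha}/\rho)^{1/\nu},\qquad\omega=r^{1/\beta}/n_*=(\rho\,r^{\sigma-1})^{1/\nu}.
\]
For $n\ge2$ and admissible $\tau$, formulas \eqref{eq:h} and \eqref{eq:S} give
\begin{equation}\label{eq:rel}
\frac{h(n)}n\le\frac{C(\log n)^{1/\beta}}n+C_\tau\,\omega\Big(\frac n{n_*}\Big)^{\nu\tau/\beta-1},
\end{equation}
with constants independent of $c$. Choose $s_1$ so that the first terms, summed over dyadic $n>n_1$, contribute at most half of the bound in \eqref{eq:gaps}. We show that the sum of the second terms over all dyadic $n\ge2$ tends to zero with $c$, uniformly in $p$.

If $\sigma>1$, then some $\tau>\beta/\nu$ is admissible. Use it for $n\le n_*$, and use $\tau=\beta/(2\nu)$ for $n>n_*$. Both series are geometric, so the sum is at most $C\omega\le Cc^{1/\nu}$.

If $\sigma=1$, use $\tau=\beta/\nu$ for $n\le n_*$ and $\tau=\beta/(2\nu)$ for $n>n_*$. Now $\omega=c^{1/\nu}/\log(ep)$ and $n_*^\nu\le r/\rho$. The sum is at most $C\omega\log(er/\rho)\le Cc^{1/\nu}\log(e/c)$.

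If $\sigma<1$, then $\alpha>1$, and we take $\tau=(1-1/\alpha)^{-1}<\beta/\nu$. The second term in \eqref{eq:rel} equals $C_\tau c^{\tau/\beta}n^{\nu\tau/\beta-1}$, which is summable over dyadic $n$.

The second condition in \eqref{eq:gaps} also holds for small $c$, because $\lambda\ge p^{(1/\alpha-1)_+}$.
\end{proof}

Call $\Gamma\subset\Lambda$ \emph{porous} if every $Q\subset\Gamma$ of diameter $n\ge n_1$ splits into two non-empty $h(n)$-separated parts.

\begin{lemma}\label{lem:porous}
If $\Gamma$ is porous, then $(X_i)_{i\in\Gamma}$ satisfies \eqref{eq:level} with $\Theta=\Theta_p$ and a constant $B$ depending only on $d,\alpha,\beta,\nu,b$.
\end{lemma}

\begin{proof}
We work with power series in $(z_i)_{i\in\Gamma}$ modulo terms of degree greater than $r$, normed by
\[
\norm[\Big]{\sum_{\mathbf m}a_{\mathbf m}z^{\mathbf m}}=\sum_{|\mathbf m|\le r}|a_{\mathbf m}|\rho^{|\mathbf m|}.
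\]
This is a commutative Banach algebra. If $u$ has no constant term, then $\norm{e^{-u}}\le S(\norm u)$. If moreover $\norm u\le1/2$, then $\norm{\log(1+u)}\le2\norm u$.

Put $\cL_Q=\E\exp(\sum_{i\in Q}z_iX_i)$. We prove by induction on $|Q|$ that
\begin{equation}\label{eq:ind}
\norm{\log\cL_Q}\le5\rho|Q|-\rho\qquad\text{for }\emptyset\ne Q\subset\Gamma.
\end{equation}
If $Q$ has diameter less than $n_1$, then $|Q|\le n_1^\nu$. Using $k!\le r^{k-1}$ and \eqref{eq:gaps}, we get
\begin{equation}\label{eq:base}
\norm{\cL_Q-1}\le\sum_{k=1}^r(\rho|Q|)^k(k!)^{1/\alpha-1}\le2\rho|Q|\le\tfrac12 .
\end{equation}
So $\norm{\log\cL_Q}\le4\rho|Q|$, which implies \eqref{eq:ind}.

Now let $Q$ have diameter $n\ge n_1$, and split it into $h(n)$-separated parts $Q'$ and $Q''$. Applying \eqref{eq:H} to each coefficient gives
\begin{align*}
\norm{\cL_Q-\cL_{Q'}\cL_{Q''}}&\le e^{-bh(n)^\beta}\sum_{k=2}^r(\rho|Q|)^k(k!)^{1/\alpha-1}\\
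&\le e^{-bh(n)^\beta}\rho|Q|\,S(2^{1/\alpha}\rho|Q|).
\end{align*}
By the induction hypothesis, $\norm{(\cL_{Q'}\cL_{Q''})^{-1}}\le S(5\rho|Q|)$. Since $|Q|\le V_n$, definition \eqref{eq:h} shows that $u=\cL_Q/(\cL_{Q'}\cL_{Q''})-1$ has norm at most $\rho/(2|Q|^2)$. Hence
\begin{equation}\label{eq:split}
\norm{\log\cL_Q-\log\cL_{Q'}-\log\cL_{Q''}}\le\rho\,|Q|^{-2},
\end{equation}
and \eqref{eq:ind} follows.

Split $\Gamma$ repeatedly until all pieces have diameter less than $n_1$. Then $\log\cL_\Gamma$ is the sum of the errors in \eqref{eq:split} and of the series $\log\cL_Q$ over the final pieces. A variable $z_i$ occurs only in the terms with $i\in Q$. These sets form a chain, so their cardinalities are distinct. The part of $\log\cL_\Gamma$ which involves $z_i$ therefore has norm at most
\[
4\rho n_1^\nu+\rho\sum_{j\ge2}j^{-2}\le2 .
\]
Consequently, the cumulants of $(X_i)_{i\in\Gamma}$ satisfy
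\[
\norm{\kappa_k}_*\le2\,k!\,(\lambda/c)^k\qquad\text{for }2\le k\le r.
\]

If $k\ge\log\lambda$, then $\lambda^{k_0}\le e^{k_0k}$, and this bound gives \eqref{eq:level}. If $k\le2k_0$, then \eqref{eq:level} follows from Lemma \ref{lem:crude}. If $2k_0<k<\log\lambda$, the same lemma gives
\[
\norm{\kappa_k}_*\le(\log\lambda)^{Ck}\le B^k\lambda^{k/2}\le B^k\lambda^{k-k_0}.\qedhere
\]
\end{proof}

It remains to write an arbitrary tensor as an average of tensors living on porous sets. Random cutoffs do this only up to a weight, which depends on the relative position of the $d$ sites. The point of the next proof is that this weight can be inverted. We write $N=N_{p,\Theta_p}$, and $\circ$ for the entrywise product.

\begin{lemma}\label{lem:avg}
For every symmetric $d$-tensor $A$ there is a random symmetric $d$-tensor $\tilde A$ with the following properties: its mean is $A$, it satisfies $N(\tilde A)\le2^dN(A)$, and it is supported on $\Gamma^d$ for a random porous set $\Gamma$.
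\end{lemma}

\begin{proof}
For each $s\ge s_1$ with $2^s\le\operatorname{diam}\Lambda$, put $T_s=2^{s-1}$ and $w_s=h(2^{s+1})$. By \eqref{eq:gaps},
\begin{equation}\label{eq:wT}
\nu4^d\sum_sw_s/T_s\le\tfrac12 .
\end{equation}
Let $\psi_s$ be the $T_s$-periodic extension of $2\Delta_{w_s}-\Delta_{w_s/2}$, where $\Delta_w(x)=(1-|x|/w)_+$. Then $0\le\psi_s\le1$, and $\psi_s=1$ on $[-w_s/2,w_s/2]$. Each periodized $\Delta_w$ has non-negative Fourier coefficients with sum one. Hence
\begin{equation}\label{eq:four}
\sum_{\xi\in\mathbb{Z}}|\hat\psi_s(\xi)|\le3,\qquad\max_\xi|\hat\psi_s(\xi)|\le2w_s/T_s .
\end{equation}
Take independent $u_{s,a}$, uniform on $[0,T_s]$, and define
\[
\phi(i)=\prod_s\prod_{a=1}^\nu\big(1-\psi_s(i_a+u_{s,a})\big),\qquad\Gamma=\{i\in\Lambda:\phi(i)\ne0\}.
\]
The set $\Gamma$ is porous. Indeed, let $Q\subset\Gamma$ have diameter $n\in[2^s,2^{s+1})$ with $s\ge s_1$, attained in direction $a$. The projection of $Q$ in that direction spans an interval of length at least $2T_s$. This interval contains a closed interval of length $w_s\ge h(n)$ on which $\psi_s(\cdot+u_{s,a})=1$. No point of $Q$ projects into it, so it splits $Q$ as required.

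For a function on $\Lambda^d$, let $\norm{\cdot}_{\mathcal W}$ be the infimum of $\sum_l|c_l|$ over its representations as $\sum_lc_l\,\chi_{l,1}\otimes\dots\otimes\chi_{l,d}$ with complex unimodular functions $\chi_{l,j}$ on $\Lambda$. This is a Banach algebra norm for the entrywise product.

The weight $\pi=\E\phi^{\otimes d}$ is the product over $s$ and $a$ of the functions
\[
\pi_{s,a}=\E\prod_{j=1}^d\big(1-\psi_s(x_j+u_{s,a})\big),
\]
where $x_j$ is the $a$-th coordinate of the $j$-th site. Expand this product, and expand each $\psi_s$ in its Fourier series. In a term with $k\ge1$ factors $\psi_s$, averaging over $u_{s,a}$ leaves only the frequencies with $\xi_1+\dots+\xi_k=0$. By \eqref{eq:four}, that term has $\mathcal W$-norm at most $3^{k-1}\cdot2w_s/T_s$. Hence
\[
\norm{1-\pi_{s,a}}_{\mathcal W}\le4^dw_s/T_s .
\]
The Neumann series and \eqref{eq:wT} now show that $\pi$ is invertible, with
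\[
\norm{1/\pi}_{\mathcal W}\le\prod_s(1-4^dw_s/T_s)^{-\nu}\le2 .
\]

Set $\tilde A=A\circ(1/\pi)\circ\phi^{\otimes d}$. This tensor is symmetric, is supported on $\Gamma^d$, and has mean $A$. Entrywise multiplication by $v_1\otimes\dots\otimes v_d$, with real $|v_j|\le1$, does not increase $N$, since the $v_j$ can be absorbed into the test tensors. The real part of a product of $d$ unimodular functions is a sum of $2^{d-1}$ such multipliers. As $1/\pi$ is real, we obtain $N(\tilde A)\le2^dN(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $M=1$ and that $p$ is even. Let $A$ be a symmetric $d$-tensor, and take $\tilde A$ and $\Gamma$ from Lemma \ref{lem:avg}, independently of $X$. Setting $z_i=0$ for $i\notin\Gamma$ shows that the entries of $\sP_d$ indexed by $\Gamma^d$ form the Appell tensor of $(X_i)_{i\in\Gamma}$. For every realization of $\tilde A$, Lemma \ref{lem:porous} and Proposition \ref{prop:level} therefore give
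\[
\norm{\skal{\tilde A,\sP_d(X)}}_{L^p(X)}\le CN(\tilde A)\le CN(A).
\]
Averaging over $\tilde A$, Minkowski's inequality yields $\norm{\skal{A,\sP_d(X)}}_p\le CN(A)$. Apply this to $A=\E f^{(d)}(X)$ and use \eqref{eq:appell} to obtain \eqref{eq:main}. The tail bound follows as in the proof of Theorem \ref{thm:cum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HW}]
Lemma \ref{lem:A1} gives \eqref{eq:H}. For $f(x)=\skal{x,Ax}$ we have $\E f^{(1)}(X)=0$ and $f^{(2)}=2A$. By \eqref{eq:N2},
\[
N_{p,\Theta_p}(A)\le\sqrt p\,\norm A_\HS+4p^{2/\gamma}\norm A_{\mathrm{op}}.
\]
Now use \eqref{eq:main} and Markov's inequality.
\end{proof}

\section{Lower bounds: Proof of Proposition \ref{prop:opt}}\label{sec:opt}

The critical case rests on the following construction.

\begin{lemma}\label{lem:ex}
There is an absolute constant $C_0$ with the following property. For every $n=2^t\ge2$ there are centered random variables $X_1,\dots,X_n\in\{-1,1\}$ which satisfy \eqref{eq:mix} with right-hand side $C_0e^{-h/128}$, and for which
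\[
\IP(X_1=\dots=X_n=1)\ge\exp(-C_0n/t).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: definition.} Fix a large absolute constant $t_0\in\mathbb{N}$, and put $J_t=t_02^t/t$. We define laws $\mu_t$ on $\{-1,1\}^{2^t}$, and denote by $\delta$ the point mass at the all-ones vector $\mathbf 1$. For $t\le t_0$, let $\mu_t$ be uniform.

For $t\ge t_0$, choose the integer $u$ such that
\[
32\cdot2^t/t\le2^u<64\cdot2^t/t,
\]
and divide the $2^{t+1}$ sites into $m=2^{t+1-u}$ consecutive windows of length $2^u$. For large $t_0$ we have $t/2\le u<t$ and $2\le m\le t/16$. Set
\begin{equation}\label{eq:mu}
\mu_{t+1}=\mu_t\otimes\mu_t+2^me^{-J_{t+1}}(\delta-\mu_u)^{\otimes m}.
\end{equation}
The second term vanishes when any one window is summed out. So $\mu_{t+1}$ has total mass one and centered coordinates.

\textbf{Step 2: positivity.} We show by induction that
\begin{equation}\label{eq:inv}
\mu_{t+1}\ge\tfrac12\,\mu_t\otimes\mu_t,\qquad\mu_{t+1}(\mathbf 1)\ge e^{-J_{t+1}}.
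\end{equation}
Both statements are clear for the uniform laws. Let $t\ge t_0$. The second follows from \eqref{eq:mu}, since $\mu_u(\mathbf 1)\le1/2$.

For the first, put $c_v=\sum_{w=u}^{v-1}J_w$ for $u\le v\le t+1$. As $2J_w-J_{w+1}=t_02^{w+1}/(w(w+1))$, we have
\begin{equation}\label{eq:cv}
J_v-c_v=J_u-\sum_{w=u}^{v-1}(2J_w-J_{w+1})\ge(32-16)\frac{t_02^t}{t^2}\ge\frac{2^t}{t^2}.
\end{equation}
Call a product of $2^{v-u}$ factors \emph{mixed} if each factor is $\delta$ or $\mu_u$ and at least one is $\mu_u$. We claim that for $u\le v\le t$, every mixed product is at most $2^{2^{v-u}-1}e^{c_v}\mu_v$. This is trivial for $v=u$.

Assume it for $v$, and consider a mixed product with $2^{v+1-u}$ factors. One of its halves is mixed. The other is either mixed or equal to $\delta\le e^{J_v}\mu_v$. Since $c_v\le J_v$, the product is at most
\[
2^{2^{v+1-u}-2}\,e^{c_{v+1}}\,\mu_v\otimes\mu_v .
\]
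For $v<t$, the first inequality in \eqref{eq:inv} now gives the claim for $v+1$. For $v=t$, we have bounded every mixed product of $m$ factors by $2^me^{c_{t+1}}\mu_t\otimes\mu_t$.

The expansion of $(\delta-\mu_u)^{\otimes m}$ has at most $2^m$ negative terms, and all of them are mixed. By \eqref{eq:cv},
\[
\mu_{t+1}\ge\big(1-8^me^{-2^t/t^2}\big)\,\mu_t\otimes\mu_t\ge\tfrac12\,\mu_t\otimes\mu_t .
\]

\textbf{Step 3: mixing.} Fix sites $a<a+h$, and consider the joint law under $\mu_{t+1}$ of the past $(X_i)_{i\le a}$ and the future $(X_i)_{i\ge a+h}$. If $h\ge128\cdot2^t/t$, a whole window lies strictly between $a$ and $a+h$. In that case the second term of \eqref{eq:mu} does not affect this joint law. In every case, that term has total variation at most $4^me^{-J_{t+1}}\le e^{-2^t/t}$.

Replace $\mu_{t+1}$ by $\mu_t\otimes\mu_t$. If $a$ and $a+h$ lie in different halves, past and future are now independent. Otherwise, repeat the replacement in the half which contains both sites. At level $t_0$ all coordinates are independent. Hence the joint law of past and future is within
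\[
\sum_{v\ge t_0:\ 2^v/v>h/128}e^{-2^v/v}\le2e^{-h/128}
\]
of a product law in total variation. This gives the mixing bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
We first find, for arbitrarily large $p$, a centered field on a box $Q$ such that
\begin{equation}\label{eq:lower}
\norm[\Big]{\sum_{i\in Q}X_i}_p\ge c\,\Theta_p\qquad\text{and}\qquad\sqrt{p|Q|}=o(\Theta_p).
\end{equation}
If $(\nu,\alpha,\beta)=(1,\infty,1)$, take Lemma \ref{lem:ex} with $p=n/t$. The norm is at least $e^{-C_0}n$, while $\Theta_p$ is of order $n$ and $\sqrt{pn}=n/\sqrt t$.

If $\sigma>1$, let $Q$ be a cube with $\ell^\nu$ sites, and let $p=\ell^\beta$. Put $X_i=\xi$ for all $i\in Q$, where $\xi$ is symmetric, $|\xi|=p^{1/\alpha}$ with probability $e^{-p}$, and $\xi=0$ otherwise. Then $\norm\xi_{\Psi_\alpha}\le1$. The left-hand side of \eqref{eq:mix} is at most $e^{-p}\le e^{-h^\beta}$, since non-empty $h$-separated subsets of $Q$ exist only for $h<\ell$. The norm in \eqref{eq:lower} equals $p^\sigma/e$, and $\sqrt{p|Q|}\le p^{(1+\sigma)/2}=o(p^\sigma)$.

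Now place $D$ independent copies of the field on disjoint boxes $Q_1,\dots,Q_D$. In the first example, at most one box meets both the past and the future, so the mixing bound persists. In the second, it holds with $De^{-h^\beta}$. Let
\[
f(x)=\prod_{j=1}^D\sum_{i\in Q_j}x_i .
\]
Then $\E f^{(d)}(X)=0$ for $0\le d<D$, and $\norm{f(X)}_p\ge(c\Theta_p)^D$. The tensor $f^{(D)}$ is a sum of $D!$ products of indicators of the boxes. Hence
\[
N_{p,\Theta}(f^{(D)})\le C_D\big(\Theta+\sqrt{p|Q|}\big)^D .
\]
If $\Theta=o(\Theta_p)$, this is $o(\Theta_p^D)$, and \eqref{eq:main} fails.
\end{proof}

\appendix
\section{Verification of the hypotheses}\label{sec:appx}

We use the standard bound $\norm\xi_q\le C_\alpha q^{1/\alpha}\norm\xi_{\Psi_\alpha}$ for $q\ge1$ (see \cite[Appendix A]{GSS}), together with $k^k\le e^kk!$. These give the first line of \eqref{eq:H}, with $C_\alpha M$ in place of $M$, whenever $\norm{X_i}_{\Psi_\alpha}\le M$.

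\begin{lemma}\label{lem:A1}
Let $\norm{X_i}_{\Psi_\alpha}\le M$ for all $i$. In each of the following cases, \eqref{eq:H} holds with $CM$ and $b/2$ in place of $M$ and $b$.
\begin{enumerate}
\item $X$ satisfies \eqref{eq:mix}.
\item The $X_i$ are functions of independent variables $(\xi_l)_{l\in\mathbb{Z}^\nu}$, and the conditional expectations $X_i^{(h)}=\E[X_i\mid\xi_l:|l-i|_\infty<h/2]$ satisfy $\norm{X_i-X_i^{(h)}}_2\le Me^{-bh^\beta}$ for all $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Davydov's inequality \cite{Da68} states that $|\Cov(Y,Y')|\le12\,a^{1/2}\norm Y_4\norm{Y'}_4$, where $a$ is the strong mixing coefficient between $\sigma(Y)$ and $\sigma(Y')$. For the two products in \eqref{eq:H}, we have $a\le K^ke^{-bh^\beta}$. H\"older's inequality gives $\norm Y_4\norm{Y'}_4\le\max_i\norm{X_i}_{4k}^k\le(CM)^k(k!)^{1/\alpha}$.

(2) The covariance vanishes if every $X_i$ is replaced by $X_i^{(h)}$. Replace the $k$ factors one at a time. By the inequalities of H\"older and Jensen, each replacement changes the covariance by at most $2Me^{-bh^\beta}\max_i\norm{X_i}_{2k}^{k-1}$.
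\end{proof}

\begin{lemma}\label{lem:A2}
If the $X_i$ are independent and $\norm{X_i}_{\Psi_\alpha}\le M$ with $\alpha\le1$, then $\norm{\kappa_k}_*\le(C_\alpha M)^k(k!)^{1/\alpha}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Mixed cumulants vanish, so it is enough to consider a single variable. Rescale it so that $\E|X_i|^j\le(j!)^{1/\alpha}$ for all $j$. Use the algebra from the proof of Lemma \ref{lem:porous}, with $r=k$ and $\rho=k^{1-1/\alpha}/4$. The computation \eqref{eq:base} gives $\norm{\log\cL_{\{i\}}}\le1$. Hence $|\kappa_k(X_i)|\le k!\,\rho^{-k}\le C_\alpha^k(k!)^{1/\alpha}$.
\end{proof}

\end{document}
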